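\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Last-passage percolation with growing rates]
{A short proof of the kernel limits for last-passage percolation with growing rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johansson found three scaling regimes for the correlation kernel of exponential last-passage
percolation with polynomially growing rates. We prove all three by one dominated convergence
argument, which rests on an elementary inequality for a single Weierstrass factor.
\end{abstract}

\maketitle

\section{Introduction and results}\label{sect1}

Attach to each site $(i,j)$, $i,j\ge 1$, an independent exponential weight of rate $t_i+t_j$,
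where either $t_i=i+\beta$ with $\beta>-1$, or $t_i=i^\alpha$ with $0<\alpha<1$. Write $T(m,n)$
for the largest total weight of an up/right path from $(1,1)$ to $(m,n)$. As explained in
\cite{Jo}, the variables $T(N+r,N-r)$, $|r|<N$, are the top particles of a determinantal process.
Its kernel is $K_N(r,x;s,y)=\tilde K_N(r,x;s,y)-\phi_{r,s}(x,y)$, where
\begin{align}
\tilde K_N(r,x;s,y)&=\frac 1{(2\pi i)^2}\int_\Gamma dw\int_\Gamma dz\,
\frac{e^{-xz-yw}}{z+w}F(z,w),\label{Ktilde}\\
\phi_{r,s}(x,y)&=\frac 1{2\pi}\int_{\mathbb R}e^{i\lambda(y-x)}F(i\lambda,-i\lambda)\,d\lambda
\quad\text{if }r<s,\label{phi}
\end{align}
$\phi_{r,s}=0$ if $r\ge s$, and
\[
F(z,w)=\frac{\prod_{k=1}^{N+r}(1+z/t_k)\prod_{k=1}^{N-s}(1+w/t_k)}
{\prod_{k=1}^{N-r}(1-z/t_k)\prod_{k=1}^{N+s}(1-w/t_k)}.
\]
The contour $\Gamma$ runs along two rays, from $\infty e^{-i\pi/4}$ to $0$ and then to
$\infty e^{i\pi/4}$. We take these formulas as the definition of $K_N$.

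Johansson determined the scaling limits of $K_N$ in \cite[Theorem 1.1]{Jo}. Borodin and
P\'ech\'e \cite{BP} then related models of this type to generalized Wishart matrices, and found
the edge limit when finitely many rows and columns have perturbed rates. Linearly growing rates
have been studied further by Betea and Occelli \cite{BO}, through Muttalib--Borodin processes,
and by Byun, Jung and Simm \cite{BJS}, through the Jacobi ensemble. We are not aware of a later
proof that covers the rates $t_i=i^\alpha$. The purpose of this note is to give a simpler proof
of the whole of Johansson's theorem.

There are three regimes because $\sum t_k^{-2}$ converges only for $\alpha>1/2$, and
$\sum t_k^{-3}$ only for $\alpha>1/3$. Accordingly, let $G$ be the canonical product
\[
G(z)=\begin{cases}
\prod_{k\ge1}(1-z/t_k)e^{z/t_k}, & t_i=i+\beta\ \text{ or }\ 1/2<\alpha<1,\\[2pt]
\prod_{k\ge1}(1-z/t_k)e^{z/t_k+z^2/(2t_k^2)}, & 1/3<\alpha\le 1/2.
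\end{cases}
\]
It is entire and vanishes only at the points $t_k$. We also need the extended Airy kernel
\[
A(\tau,\xi;\sigma,\eta)=\begin{cases}
\int_0^\infty e^{\lambda(\sigma-\tau)}\Ai(\xi+\lambda)\Ai(\eta+\lambda)\,d\lambda,&\tau\ge\sigma,\\[2pt]
-\int_{-\infty}^0 e^{\lambda(\sigma-\tau)}\Ai(\xi+\lambda)\Ai(\eta+\lambda)\,d\lambda,&\tau<\sigma,
\end{cases}
\]
and the heat kernel $g_t(u)=(4\pi t)^{-1/2}e^{-u^2/4t}$, $t>0$, with $g_t=0$ for $t\le0$.

Both $A(\tau,x;\sigma,y)$ and $g_{\sigma-\tau}(y-x)$ are singular when the \emph{diagonal}
$\{\tau=\sigma,\ x=y\}$ is approached from the side $\tau<\sigma$. We call a compact subset of
$\mathbb R^4$ \emph{regular} if its points with $\tau<\sigma$ do not accumulate at the diagonal.
Every compact set that misses the diagonal is regular, and so is every compact set on which
$\tau$ and $\sigma$ take finitely many values. Square brackets denote the integer part.

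\begin{theorem}[Johansson]\label{thm}
a) Let $t_i=i+\beta$, $\beta>-1$, or $t_i=i^\alpha$, $1/2<\alpha<1$, and let $N-|r|$ and $N-|s|$
tend to infinity. Uniformly for $x,y$ in compact sets,
\begin{equation}\label{a1}
\tilde K_N(r,x+c_{N,r};s,y+c_{N,s})\to\frac 1{(2\pi i)^2}\int_\Gamma dw\int_\Gamma dz\,
\frac{e^{-xz-yw}}{z+w}\frac{G(-z)G(-w)}{G(z)G(w)},
\end{equation}
where, here and below, $c_{N,r}=\sum_{k=1}^{N+r}1/t_k+\sum_{k=1}^{N-r}1/t_k$. If $r<s$, then
\begin{equation}\label{a2}
\int_{\mathbb R}f(x)\phi_{r,s}(x+c_{N,r},y+c_{N,s})\,dx\to f(y)
\end{equation}
for every bounded continuous $f$, and so for the continuous version of every $f$ with
$f,\hat f\in L^1(\mathbb R)$.

b) Let $t_i=i^\alpha$, $1/3<\alpha\le1/2$. Take $r=[N^{2\alpha}\tau]$, $s=[N^{2\alpha}\sigma]$
when $\alpha<1/2$, and $r=[N\tanh\tau]$, $s=[N\tanh\sigma]$ when $\alpha=1/2$. As $N\to\infty$,
\begin{multline}\label{b1}
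\tilde K_N(r,x+c_{N,r};s,y+c_{N,s})\\
\to\frac 1{(2\pi i)^2}\int_\Gamma dw\int_\Gamma dz\,
\frac{e^{-xz-yw-\tau z^2+\sigma w^2}}{z+w}\frac{G(-z)G(-w)}{G(z)G(w)}
\end{multline}
uniformly for $(\tau,x;\sigma,y)$ in compact sets, and
\begin{equation}\label{b2}
\phi_{r,s}(x+c_{N,r},y+c_{N,s})\to g_{\sigma-\tau}(y-x)
\end{equation}
uniformly on regular sets.

c) Let $t_i=i^\alpha$, $0<\alpha\le1/3$. Put $d_N=2^{1/3}(1-3\alpha)^{-1/3}N^{1/3-\alpha}$ when
$\alpha<1/3$, and $d_N=(2\log N)^{1/3}$ when $\alpha=1/3$. Take $r=[d_N^2N^{2\alpha}\tau]$,
$s=[d_N^2N^{2\alpha}\sigma]$ and $\kappa=(\sigma^3-\tau^3)/3+\tau\xi-\sigma\eta$. As $N\to\infty$,
\begin{equation}\label{c1}
d_Ne^{\kappa}K_N\bigl(r,[c_{N,r}+d_N(\xi-\tau^2)];s,[c_{N,s}+d_N(\eta-\sigma^2)]\bigr)
\to A(\tau,\xi;\sigma,\eta)
\end{equation}
uniformly for $(\tau,\xi;\sigma,\eta)$ in regular sets.
\end{theorem}

\begin{remark}
We have corrected some misprints in the arXiv version of \cite{Jo}. They concern the arguments of
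$F$ in \eqref{phi}, the exponents in $G$, the power $N^{2\alpha}$ in b), and the index $s$ and the
sign of $\tau^3$ in c). In each case the form above is the one that the proof in \cite{Jo} uses or
produces. That proof also assumes $r<s$ when it treats $\phi_{r,s}$.

Uniformity in \eqref{b2} and \eqref{c1} is stated in \cite{Jo} for compact sets, with no mention
of the diagonal. It cannot hold in a neighbourhood of a diagonal point, since there the left sides
are bounded for each large $N$ and the right sides are unbounded. This is why regular sets appear.
\end{remark}

The proof in \cite{Jo} writes $\log F$ in three ways in terms of integrals of the counting function
of $(t_k)$, and bounds these integrals in two lemmas with several cases each. For c) it then divides
the contour into three ranges, truncates it, and estimates the remainder integrals. None of this
is needed. On $\Gamma$ every factor of the centred integrand has modulus at most one, and
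multiplying a quantitative form of this bound (lemma \ref{lem1}) gives a majorant in all three
regimes. After that, pointwise limits are enough. The same pointwise limits give the asymptotics
of $\phi_{r,s}$, which is the density of a sum of independent random variables.

We keep from \cite{Jo} the factorization into Weierstrass factors, the use of dominated convergence,
and the evaluation of the Airy integral in section \ref{sect2.2}. The monotonicity of the function
$h$ in lemma \ref{lem1} is also observed there, where it serves to discard a boundary term.
Differentiating along a ray is standard in steepest descent arguments, see for instance \cite{BP}.
Bounds on single Weierstrass factors along rays are used by Assiotis and Li \cite{AL} to dominate
kernels of Dyson Brownian motion.

\section{Proofs}\label{sect2}

\subsection{Proof of theorem \ref{thm}}\label{sect2.1}

Recall that if $f_N(p_N)\to f(p)$ whenever $p_N\to p$ in an open set, then $f_N\to f$ uniformly on
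its compact subsets. We therefore work with sequences
$(\tau_N,x_N;\sigma_N,y_N)\to(\tau,x;\sigma,y)$, and in cases b) and c) we define $r,s$ from
$\tau_N,\sigma_N$. In case a) we follow any sequence of triples $(N,r,s)$ allowed by the theorem, and
put $\tau=\sigma=0$. In every case $N\pm r$ and $N\pm s$ tend to infinity.

Let $d=1$ in cases a) and b), and $d=d_N$ in case c). Set
\[
a_k=\frac1{d\,t_k},\qquad E(z)=(1-z)e^z,\qquad
P_r(z)=\frac{\prod_{k=1}^{N+r}E(-a_kz)}{\prod_{k=1}^{N-r}E(a_kz)}.
\]
Then $e^{-(c_{N,r}z+c_{N,s}w)/d}F(z/d,w/d)=P_r(z)P_{-s}(w)$. Rescaling the integration variables in
\eqref{Ktilde} and \eqref{phi} gives
\begin{equation}\label{Kscaled}
d\,\tilde K_N(r,c_{N,r}+x_Nd;s,c_{N,s}+y_Nd)=\frac1{(2\pi i)^2}\int_\Gamma\int_\Gamma
\frac{e^{-x_Nz-y_Nw}}{z+w}P_r(z)P_{-s}(w)\,dz\,dw
\end{equation}
and, for $r<s$,
\begin{equation}\label{phiscaled}
d\,\phi_{r,s}(c_{N,r}+x_Nd,c_{N,s}+y_Nd)=\frac1{2\pi}\int_{\mathbb R}
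e^{i\lambda(y_N-x_N)}P_r(i\lambda)P_{-s}(-i\lambda)\,d\lambda.
\end{equation}

\begin{lemma}\label{lem1}
For $z\in\Gamma$ we have $|E(z)|\ge1$ and
$|E(-z)|\le\exp\Bigl(-\dfrac{|z|^3}{5(1+|z|)^2}\Bigr)$.
\end{lemma}

\begin{proof}
Put $v=2\re z=\sqrt2|z|$. Then $|1\mp z|^2=1\mp v+v^2/2$, so $2\log|E(\pm z)|=h(\pm v)$ with
\[
h(v)=v+\log(1-v+v^2/2)=\int_0^v\frac{t^2\,dt}{2-2t+t^2}.
\]
Thus $h(v)\ge0$, and
\[
-h(-v)=\int_0^v\frac{t^2\,dt}{2+2t+t^2}\ge\frac{v^3/3}{2|1+z|^2}
\ge\frac{2|z|^3}{5(1+|z|)^2}.\qedhere
\]
\end{proof}

Let $Q(z)=G(-z)/G(z)$ in cases a) and b), and $Q(z)=e^{z^3/3}$ in case c).

\begin{lemma}\label{lem2}
For each $z\in\mathbb C\setminus(0,\infty)$,
\begin{equation}\label{limit}
P_r(z)\to e^{-\tau z^2}Q(z),\qquad P_{-s}(z)\to e^{\sigma z^2}Q(z).
\end{equation}
For each $L>0$ there is an $R$ such that, for all large $N$,
\begin{equation}\label{bound}
|P_r(z)|,\ |P_{-s}(z)|\le e^{L(R-|z|)},\qquad z\in\Gamma.
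\end{equation}
\end{lemma}

\begin{proof}
We treat $P_r$. The same argument applies with $(-s,-\sigma)$ in place of $(r,\tau)$.
In cases b) and c),
\[
q_r:=\frac12\sum_{k=1}^{N+r}a_k^2-\frac12\sum_{k=1}^{N-r}a_k^2\to\tau.
\]
Indeed, if $\alpha<1/2$, then $r=[\tau_N/a_N^2]=o(N)$, so $q_r=(1+o(1))\,ra_N^2$. If $\alpha=1/2$,
then $q_r=\frac12\log\frac{N+r}{N-r}+o(1)$. In case c) we have
$\sum_{k\le N\pm r}k^{-3\alpha}\sim d_N^3/2\to\infty$, that is,
\begin{equation}\label{cubes}
\sum_{k=1}^{N\pm r}a_k^3\to\frac12,\qquad \max_ka_k=a_1\to0.
\end{equation}

In case a), \eqref{limit} is the definition of $G$. In case b), the definition of $G$ gives
$e^{q_rz^2}P_r(z)\to Q(z)$. In case c), the expansion $\log E(u)=-u^2/2-u^3/3+O(u^4)$ at $u=0$ gives,
for fixed $z$,
\[
P_r(z)=\exp\Bigl(-q_rz^2+\frac{z^3}3\bigl(1+O(a_1)\bigr)
\Bigl(\sum_{k=1}^{N+r}a_k^3+\sum_{k=1}^{N-r}a_k^3\Bigr)\Bigr)\to e^{-\tau z^2+z^3/3}.
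\]

To prove \eqref{bound}, apply lemma \ref{lem1} to each factor of $P_r$. For $z\in\Gamma$ this gives
\[
|P_r(z)|\le e^{-|z|S(|z|)/5},\qquad
S(u)=\sum_{k=1}^{N+r}a_k\Bigl(\frac{a_ku}{1+a_ku}\Bigr)^2.
\]
Since $S$ is nonnegative and increasing, it suffices to find a fixed $R$ with $S(R)\ge5L$ for large
$N$. In cases a) and b) we have $S(t_M)\ge\frac14\sum_{k\le M}1/t_k$ once $N+r\ge M$, and
$\sum 1/t_k=\infty$. In case c) we have $S(R)\to R^2/2$ by \eqref{cubes}. So any sufficiently large
$R$ will do.
\end{proof}

\medskip\noindent\emph{The double integral.}
Choose $L$ with $|x_N|,|y_N|\le L-1$. On $\Gamma\times\Gamma$ we have
$|z+w|\ge\re(z+w)=(|z|+|w|)/\sqrt2$. By \eqref{bound}, the integrand in \eqref{Kscaled} is then
bounded by a constant times the integrable function $e^{-|z|-|w|}/(|z|+|w|)$. By \eqref{limit} and
dominated convergence, \eqref{Kscaled} tends to
\begin{equation}\label{J}
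J(\tau,x;\sigma,y)=\frac1{(2\pi i)^2}\int_\Gamma\int_\Gamma
\frac{e^{-xz-yw-\tau z^2+\sigma w^2}}{z+w}Q(z)Q(w)\,dz\,dw
\end{equation}
in all three cases. This proves \eqref{a1} and \eqref{b1}.

\medskip\noindent\emph{The single integral.}
Let $r<s$. After cancellation,
\[
\chi_N(\lambda):=P_r(i\lambda)P_{-s}(-i\lambda)
=\prod_{k=N-s+1}^{N-r}\frac1{E(ia_k\lambda)}\prod_{k=N+r+1}^{N+s}\frac1{E(-ia_k\lambda)}.
\]
If $X$ is exponential with mean one, then $1/E(i\lambda)$ is the characteristic function of $X-1$.
Hence $\chi_N$ is the characteristic function of a sum $Y_N$ of $2(s-r)$ independent variables, each
distributed as some $\pm a_k(X-1)$ with $a_k\ge a_{2N}$. By Bernoulli's inequality,
\begin{equation}\label{chibound}
|\chi_N(\lambda)|\le(1+a_{2N}^2\lambda^2)^{-(s-r)}\le\frac1{1+(s-r)a_{2N}^2\lambda^2}.
\end{equation}
So $Y_N$ has a continuous density $p_N$, and \eqref{phiscaled} equals $p_N(x_N-y_N)$. Since
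$Q(z)Q(-z)=1$, \eqref{limit} gives
\begin{equation}\label{chilimit}
\chi_N(\lambda)\to e^{-(\sigma-\tau)\lambda^2}.
\end{equation}
In case a) this says that $Y_N\to0$ in probability. The left side of \eqref{a2} is
$\mathbb E f(y+Y_N)$, so \eqref{a2} follows.

In cases b) and c) we claim that, if $(\tau,x;\sigma,y)$ is off the diagonal,
\begin{equation}\label{philimit}
d\,\phi_{r,s}(c_{N,r}+x_Nd,c_{N,s}+y_Nd)\to g_{\sigma-\tau}(y-x).
\end{equation}
If $\tau>\sigma$, both sides vanish for large $N$. If $\tau<\sigma$, then $(s-r)a_{2N}^2$ has a
positive limit, namely $4^{-\alpha}(\sigma-\tau)$ for $\alpha<1/2$ and $(\tanh\sigma-\tanh\tau)/2$
for $\alpha=1/2$. Then \eqref{chibound}, \eqref{chilimit} and dominated convergence in
\eqref{phiscaled} give \eqref{philimit}.

It remains to consider $\tau=\sigma$, $x\ne y$, which matters only for uniformity as the two times
merge. We may assume that $r<s$ and that $u_N=x_N-y_N$ satisfies $|u_N|\ge2\delta$ for a fixed
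$\delta>0$. Again $Y_N\to0$ in probability, so for large $N$ we have $p_N\ge1/(4\delta)$ at some
point of $[-\delta,\delta]$. A convolution of log-concave densities is log-concave \cite{Pr}, so
between this point and $u_N$ the density $p_N$ is at least the smaller of its two end values. Thus
\[
\delta\min\bigl(1/(4\delta),\,p_N(u_N)\bigr)\le\mathbb P(|Y_N|>\delta)\to0.
\]
Hence $p_N(u_N)\to0$, and \eqref{philimit} is proved.

A regular set is the union of a compact set that misses the diagonal and a set on which
$\tau\ge\sigma$. On the latter, $\phi_{r,s}$ and $g_{\sigma-\tau}$ vanish identically. Therefore the
convergence in \eqref{philimit} is uniform on regular sets, and \eqref{b2} follows.

In case c) we use \eqref{J} and \eqref{philimit} with $x=\xi-\tau^2$ and $y=\eta-\sigma^2$. This
substitution preserves the diagonal. The integer parts in \eqref{c1} change $x_N$ and $y_N$ by at
most $1/d_N$, which does not affect their limits. So the left side of \eqref{c1} converges,
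uniformly on regular sets, to the left side of the identity
\begin{equation}\label{identity}
e^\kappa\bigl(J(\tau,x;\sigma,y)-g_{\sigma-\tau}(y-x)\bigr)=A(\tau,\xi;\sigma,\eta).
\end{equation}

\subsection{The identity (\ref{identity})}\label{sect2.2}

This is a known representation of the extended Airy kernel, and we check it as in \cite{Jo}. Here
$Q(z)=e^{z^3/3}$, $x=\xi-\tau^2$ and $y=\eta-\sigma^2$. The formula
$\Ai(\xi)=\frac1{2\pi i}\int e^{u^3/3-\xi u}\,du$ holds along $\Gamma$ and along any translate of
$\Gamma$. Substituting $z=u+\tau$, we get
\[
\frac1{2\pi i}\int_\Gamma e^{z^3/3-\tau z^2-(x+\lambda)z}\,dz
=e^{\tau^3/3-\tau(\xi+\lambda)}\Ai(\xi+\lambda),
\]
and likewise with $(-\sigma,y,\eta)$ in place of $(\tau,x,\xi)$. Now insert
$1/(z+w)=\int_0^\infty e^{-\lambda(z+w)}d\lambda$ in \eqref{J}. Fubini's theorem applies because
$\re(z+w)=(|z|+|w|)/\sqrt2$, and it gives
\begin{equation}\label{JAiry}
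e^\kappa J(\tau,x;\sigma,y)=\int_0^\infty e^{\lambda(\sigma-\tau)}
\Ai(\xi+\lambda)\Ai(\eta+\lambda)\,d\lambda.
\end{equation}
For $\tau\ge\sigma$ this is \eqref{identity}.

For $t=\sigma-\tau>0$ we use Okounkov's formula \cite[Lemma 2.6]{Ok},
\begin{equation}\label{Okounkov}
\int_{\mathbb R}e^{\lambda t}\Ai(\xi+\lambda)\Ai(\eta+\lambda)\,d\lambda
=\frac1{\sqrt{4\pi t}}\exp\Bigl(\frac{t^3}{12}-\frac{t(\xi+\eta)}2-\frac{(\eta-\xi)^2}{4t}\Bigr).
\end{equation}
With $m=\sigma+\tau$ we have
\[
y-x=\eta-\xi-tm,\qquad
\kappa=\frac{t^3}{12}+\frac{tm^2}4-\frac{t(\xi+\eta)}2-\frac{m(\eta-\xi)}2,
\]
so the right side of \eqref{Okounkov} equals $e^\kappa g_t(y-x)$. Subtracting \eqref{Okounkov} from
\eqref{JAiry} gives \eqref{identity}, and theorem \ref{thm} is proved. \qed

\end{document}
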